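# A short proof of Zhang's theorem on prescribed mass minimizers, including codimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Zhang considered transverse submanifolds representing bases of the real homology of an $n$-manifold in degrees $1\le k\le n-3$. He proved that, for a suitable metric, all their real linear combinations are uniquely mass-minimizing. We give a short proof in which the inverse metric is defined by one formula and the calibration inequality reduces to $2\sqrt{uv}\le u+v$. The same proof covers $k=n-2$, which Zhang left open.

## 1. Introduction

All manifolds are smooth and without boundary. Let $X$ be an $n$-manifold, not necessarily compact or orientable. Let $M_1,\dots,M_m\subset X$ be compact, connected, oriented, embedded submanifolds. Write $k_j=\dim M_j$, $c_j=n-k_j$, and

$$J_k=\{j:k_j=k\},\qquad Y_k=\bigcup_{j\in J_k}M_j,\qquad Y_{\le k}=\bigcup_{l\le k}Y_l,\qquad Y=\bigcup_jM_j .$$

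The family is *transverse* if, at each point $x$, the conormal spaces $N_x^*M_j$ of the members through $x$ are linearly independent. Currents are real and compactly supported, and $\mathbf M$ denotes mass.

**Theorem.** *Suppose that the family is transverse and that $1\le k_j\le n-2$ for all $j$. Suppose that for each $k$ the classes $[M_j]$, $j\in J_k$, are linearly independent in $H_k(X;\mathbb R)$.*

**(a)** *There is a smooth Riemannian metric $g$ on $X$ such that, for every $k$ and all real $t_j$, the current $\sum_{j\in J_k}t_j[[M_j]]$ is the unique current of least mass in its homology class.*

**(b)** *If the $M_j$ are pairwise disjoint, then $g$ can be chosen in any prescribed conformal class.*

Suppose that $X$ is oriented, with finite Betti numbers in the degrees considered. Thom's theorem [Th] and general position then give such a family spanning the homology in those degrees. Its members of dimension less than $n/2$ are pairwise disjoint. This is Zhang's setting.

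### Previous results

Tasaki [Ta] showed that one submanifold with nonzero real homology class is mass-minimizing for some metric. Zhang proved (b) for $k<n/2$ and (a) for $k\le n-3$ [Z1, Theorems 5.1 and 5.2]; see also [Z2, Theorem 3.19]. In [Z1] he notes that codimension two can be included when $n=4$ or $5$, and asks whether it can be included in general. Liu's later constructions of particular singular minimizers [L1, L2] use or adapt Zhang's gluing method. I know of no other proof of Zhang's theorem and no earlier answer to his question.

Zhang's proof first chooses a metric with product neighbourhoods of all intersection strata. Around the deepest strata it rescales the normal directions by different cutoff factors, with cases according to the dimensions that meet. It then extends the local forms and metrics by gluing, treating the dimensions in turn.

### What is new

We work with covectors. The tangent spaces of the $M_j$ overlap, but their conormal spaces are independent. We can therefore construct a quadratic form $q_j$ on covectors for each $M_j$ separately, and add the results:

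$$g^{-1}=s^2h+\sum_j s^{2/c_j}q_j .$$

Here $h$ supplies the remaining directions, and the function $s$ solves one monotone scalar equation. This formula handles all intersections and all dimensions at once. It needs no stratification, product metric, comass estimate for glued metrics, or induction on dimension. It also works in codimension two, which answers Zhang's question.

We keep three ideas from [Z1]: signed sums of calibrations, extension of a pulled-back volume form by cutting off a primitive, and conformal normalization of that form in (b). The calibration argument is that of Harvey and Lawson [HL]. The flat model for our main inequality is the known minimality of two planes meeting orthogonally in codimension at least two; compare [M].

No result of those papers is assumed. We use elementary de Rham theory, Hadamard's determinant inequality, and two standard facts about a $k$-cycle $S$ of finite mass.

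* **Constancy** [F1, 4.1.31]. If, within an open set, $S$ is supported in a relatively closed, connected, oriented $k$-submanifold, then $S$ is a constant multiple of that submanifold there.
* **Support** [F1, 4.1.20]. If $\mathcal H^k(\operatorname{spt}S)=0$, then $S=0$.

## 2. The calibration criterion

**Lemma 1.** *A metric $g$ has the property in (a) if there are closed $k_j$-forms $\varphi_j$ such that:*

**(C1)** *For every $k$ and every $g$-unit simple $k$-vector $\xi$ at a point $x$, we have $\sum_{j\in J_k}|\varphi_j(\xi)|\le1$, with strict inequality if $x\notin Y_k$.*

**(C2)** *Each $\varphi_j$ restricts to the $g$-volume form on $M_j$.*

*Proof.* The two conditions force $\varphi_i|_{M_j}=0$ for distinct $i,j\in J_k$. Let $T=\sum_{J_k}t_j[[M_j]]$ and $\Phi=\sum_{J_k}\operatorname{sgn}(t_j)\varphi_j$. The pointwise comass $\|\Phi\|^*$ is at most $1$, and is less than $1$ off $Y_k$. If $S$ has finite mass and is homologous to $T$, then

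$$\mathbf M(T)=T(\Phi)=S(\Phi)\le\int\|\Phi\|^*\,d\|S\|\le \mathbf M(S).$$

If equality holds, $S$ is supported in $Y_k$. Let $\Sigma$ be the union of the intersections $M_i\cap M_j$ for distinct $i,j\in J_k$. These have codimension at least two in $M_j$, so $M_j\setminus\Sigma$ is connected. By constancy, $S-\sum t_j'[[M_j]]$ is supported in $\Sigma$ for some reals $t'_j$. By the support theorem it is zero. Evaluating on $\varphi_j$ gives $t_j'=t_j$. ∎

## 3. One submanifold at a time

By transversality, $X$ is covered by *adapted charts*. These are cubes $(-1,1)^n$ in which each $M_j$ is either absent or given by $y_j=0$, where the $y_j$ are disjoint blocks of $c_j$ coordinates. Cutoff functions are smooth and take values in $[0,1]$.

**Lemma 2.** *For each $j$ there is a smooth map $r_j:X\to X$, homotopic to the identity, that fixes $M_j$ pointwise, restricts to a submersion $U_j\to M_j$ on an open neighbourhood $U_j$ of $M_j$, and satisfies $r_j^{-1}(M_i)=M_i$ for all $i\ne j$.*

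*Proof.* In an adapted chart meeting $M_j$, take a compactly supported cutoff $\chi$. Multiply the block $y_j$ by $1-\chi$, keep the other coordinates, and extend by the identity. This map is homotopic to the identity, fixes $M_j$, and moves no point onto or off any other $M_i$.

Let $r_j$ be a composite of finitely many such maps, chosen so that the interiors of the sets $\{\chi=1\}$ cover $M_j$. Given $x\in M_j$, some factor sends a neighbourhood of $x$ into $M_j$. The earlier factors fix $x$ and the later ones fix $M_j$. So $r_j$ retracts a neighbourhood of $M_j$ onto $M_j$, and a smooth retraction is a submersion near its image. ∎

**Lemma 3.** *Let $\omega$ be a volume form on $M_j$, and let $\eta$ be a top-degree form on $M_j$ with integral zero. Then $\eta=d(\iota_W\omega)$ for a vector field $W$ on $M_j$ tangent to every $M_i\cap M_j$.*

*Proof.* Put $k=k_j$. Adapted charts restrict to cubes in $M_j$ in which the $M_i\cap M_j$ are coordinate subspaces. Consider a form $f\,dx_1\wedge\dots\wedge dx_k$ with compact support in such a cube. Take $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and subtract the differential of

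$$\chi(x_1)\Big(\int_0^{x_1}f(t,x_2,\dots,x_k)\,dt\Big)\,dx_2\wedge\dots\wedge dx_k .$$

The displayed form is $\iota_W\omega$, where $W$ is a compactly supported smooth multiple of $x_1\partial_1$. Such a field is tangent to every coordinate subspace. The remainder vanishes for small $|x_1|$. Repeat with $x_2,\dots,x_k$; each step preserves the vanishing already obtained.

By a partition of unity, we may therefore assume that $\eta$ has compact support in $M_j\setminus\bigcup_{i\ne j}M_i$. This manifold is connected, because all $c_i\ge2$. Since $\int\eta=0$, the form $\eta$ has a compactly supported primitive there. The corresponding vector field vanishes on all the intersections. ∎

Fix a background metric $g_0$, and let $|\cdot|$ denote its Euclidean norm on forms. Let $\phi$ be a form of degree $n-c$, and let $q$ be a nonnegative quadratic form on covectors. We say that $q$ *dominates* $\phi$ at $x$ if

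$$|\phi\wedge\alpha_1\wedge\dots\wedge\alpha_c|^2\le q(\alpha_1)\cdots q(\alpha_c)\qquad\text{for all }\alpha_1,\dots,\alpha_c\in T_x^*X .$$

We write $q(\cdot,\cdot)$ for the associated bilinear form.

**Proposition 4.** *Fix any maps $r_1,\dots,r_m$ with the properties in Lemma 2. For each $j$ there are a closed $k_j$-form $\phi_j$ on $X$ and a smooth nonnegative quadratic form $q_j$ on $T^*X$ such that:*

**(i)** *Near $M_j$ we have $\phi_j=r_j^*\omega_j$, where $\omega_j$ is a positive volume form on $M_j$. At points of $M_j$, for all covectors $\alpha_a$,*
$$|\phi_j\wedge\alpha_1\wedge\dots\wedge\alpha_{c_j}|^2=\det\big(q_j(\alpha_a,\alpha_b)\big).$$

**(ii)** *$q_j$ dominates $\phi_j$ on a neighbourhood of $Y_{\le k_j}$.*

**(iii)** *$q_j$ vanishes on $N^*M_i$ for every $i\neq j$.*

**(iv)** *$\phi_j$ vanishes near every $M_i$ that is disjoint from $M_j$ and has $k_i\le k_j$.*

*Proof.* Put $k=k_j$, $c=c_j$ and $I=\{i\ne j:k_i\le k\}$. Choose cutoffs $\rho_i\in C_c^\infty(U_i)$ equal to $1$ on open neighbourhoods $U_i'$ of $M_i$.

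*The closed form.* By de Rham's theorem there is a closed $k$-form $\beta_0$ with $\int_{M_i}\beta_0=\delta_{ij}$ for $i\in J_k$. For $i\in J_k\setminus\{j\}$ write $\beta_0|_{M_i}=d\psi_i$, and set

$$\beta_1=\beta_0-\sum_{i\in J_k\setminus\{j\}}d(\rho_i\,r_i^*\psi_i).$$

The $(k-1)$-form $\rho_i r_i^*\psi_i$ restricts to $\psi_i$ on $M_i$. It restricts to zero on every other $M_l$ with $l\in J_k$, since $r_i$ maps $M_l\cap U_i$ into $M_l\cap M_i$, which is empty or has dimension at most $k-2$. Thus $\beta_1|_{M_i}=0$ for all $i\in I$; when $k_i<k$ this holds by degree.

Let $R$ be the composite of the $r_i$, $i\in I$, in any order. Every factor maps every $M_i$ into itself, so $R$ maps a neighbourhood of $M_i$ into $M_i$ for each $i\in I$. Hence $\beta=R^*\beta_1$ vanishes near $\bigcup_{i\in I}M_i$, and so does $r_j^*\beta$. By homotopy invariance, $\int_{M_j}\beta=1$.

Choose a positive volume form $\omega_j$ of integral $1$. By Lemma 3, write $\omega_j-\beta|_{M_j}=d(\iota_W\omega_j)$. Define

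$$\phi_j=r_j^*\beta+\theta,\qquad \theta=d(\rho_j\,r_j^*\iota_W\omega_j),$$

and put $\Omega=r_j^*\omega_j$ on $U_j$. Then

$$\phi_j=\Omega\ \text{ on }U_j',\qquad \phi_j=\theta\ \text{ near }\bigcup_{i\in I}M_i. \tag{1}$$

Any $M_i$ disjoint from $M_j$ misses $U_j$, because $r_j(M_i\cap U_j)\subset M_i\cap M_j$. This gives (iv).

*The quadratic form.* On $U_j$ the form $\Omega$ is simple and nowhere zero, with kernel $K=\ker dr_j$ of rank $c$. Put $P(\alpha)=|\Omega|^{2/c}\,\big|\alpha|_K\big|^2$ and $A=\alpha_1\wedge\dots\wedge\alpha_c$. Computing in an orthonormal basis adapted to $K$, and then using Hadamard's inequality, we get

$$|\Omega\wedge A|^2=\det\big(P(\alpha_a,\alpha_b)\big)\le\prod_aP(\alpha_a). \tag{2}$$

Lift $W$ through the submersion $r_j$ to a vector field $V$ on $U_j$. Then $\theta=\lambda\Omega+d\rho_j\wedge\iota_V\Omega$ for a smooth function $\lambda$. The form $\Omega\wedge d\rho_j\wedge A$ has degree $n+1$, so it is zero. Contracting it with $V$ gives

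$$d\rho_j\wedge\iota_V\Omega\wedge A=\pm\, d\rho_j(V)\,\Omega\wedge A+\sum_a\pm\,\alpha_a(V)\;\Omega\wedge d\rho_j\wedge\bigwedge_{b\ne a}\alpha_b .$$

Apply (2) to each term. It follows that, on the compact set $\operatorname{spt}\rho_j$, the form $\theta$ is dominated by

$$P'(\alpha)=C\big(P(\alpha)+\alpha(V)^2\big)$$

for a large constant $C$. Choose a cutoff $\sigma\in C_c^\infty(U_j\setminus M_j)$ equal to $1$ on $\operatorname{spt}\rho_j\setminus U_j'$, and put

$$q_j=\rho_jP+\sigma P',$$

extended by zero. Then $q_j=P$ along $M_j$. Moreover $q_j$ dominates $\Omega$ on $U'_j$ and dominates $\theta$ off $U_j'$. With (1) and (2), this proves (i) and (ii).

Finally, for $i\ne j$ the manifold $M_i\cap U_j$ is the preimage of $M_i\cap M_j$ under the submersion $r_j|_{U_j}$. Since $W$ is tangent to $M_i\cap M_j$, both $K$ and $V$ are tangent to $M_i$. So $P$ and $P'$ vanish on $N^*M_i$, which proves (iii). ∎

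## 4. The metric: proof of (a)

### Definition

In an adapted chart, consider the quadratic form $\alpha\mapsto\sum_a w_a\,\alpha(\partial_a)^2$. Here $w_a=|y_i|^2$ if the $a$-th coordinate belongs to the block $y_i$, and $w_a=1$ if it belongs to no block. The null space at $x$ is $\bigoplus_{M_i\ni x}N_x^*M_i$, whichever chart is used. A partition of unity gives a smooth nonnegative form $h$ on $T^*X$ with exactly these null spaces.

By (i) and (iii), $q_i$ is positive definite on the summand $N_x^*M_i$ and vanishes on the other summands. Therefore

$$h+\sum_{i:\,x\in M_i}q_i\quad\text{is positive definite at }x. \tag{3}$$

For $s>0$ define

$$Q_s=s^2h+\sum_js^{2/c_j}q_j,\qquad D(x,s)=\frac{\sqrt{\det Q_s(x)}}{s},$$

taking the determinant in a $g_0$-orthonormal basis. Every exponent in $Q_s$ is at least $2/(n-1)$, so

$$s\,\partial_s\log D=\tfrac12\operatorname{tr}\big(Q_s^{-1}\,s\,\partial_sQ_s\big)-1\ \ge\ \frac{n}{n-1}-1=\frac1{n-1}.$$

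Thus $D(x,\cdot)$ is an increasing diffeomorphism of $(0,\infty)$. For each constant $L>0$, the equation $D(x,s)=L$ defines a smooth function $s=s(x)$, by the implicit function theorem. By monotonicity, $s\to\infty$ uniformly on compact sets as $L\to\infty$.

**Let $g$ be the metric whose quadratic form on covectors is $Q=Q_{s(x)}$, and let $\varphi_j=\phi_j/L$.**

### Verification

We check the conditions of Lemma 1. Fix $k$ with $J_k\neq\emptyset$ and put $c=n-k\ge2$. Let $\xi$ be a $g$-unit simple $k$-vector at $x$. Let $\alpha_1,\dots,\alpha_c$ be a $Q$-orthonormal basis of the covectors annihilating its plane.

The $g$-norm of the $n$-form $\varphi_j\wedge\alpha_1\wedge\dots\wedge\alpha_c$ is $|\varphi_j(\xi)|$. On $n$-forms, the $g$-norm is $\sqrt{\det Q}=Ls$ times the $g_0$-norm. Hence

$$|\varphi_j(\xi)|=s\,|\phi_j\wedge\alpha_1\wedge\dots\wedge\alpha_c|\qquad(j\in J_k). \tag{4}$$

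*Condition (C2).* Suppose that $\xi$ is the oriented tangent plane of $M_j$. Then the $\alpha_a$ lie in $N_x^*M_j$, where $Q=s^{2/c}q_j$. So $q_j(\alpha_a,\alpha_b)=s^{-2/c}\delta_{ab}$. Now (i) and (4) give $\varphi_j(\xi)=1$.

*Condition (C1) near $Y_{\le k}$.* Let $O_k$ be an open neighbourhood of $Y_{\le k}$ on which $q_j$ dominates $\phi_j$ for all $j\in J_k$. It does not depend on $L$. For $x\in O_k$, put $u_{ja}=s^{2/c}q_j(\alpha_a)$. Then

$$\sum_{j\in J_k}u_{ja}\le Q(\alpha_a)=1,$$

and by (3) this inequality is strict if $x\notin Y_k$. Using (4), domination, and $c\ge 2$, we obtain

$$\sum_{j\in J_k}|\varphi_j(\xi)|\le\sum_{j\in J_k}\sqrt{u_{j1}\cdots u_{jc}}\le\sum_{j\in J_k}\sqrt{u_{j1}u_{j2}}\le\sum_{j\in J_k}\frac{u_{j1}+u_{j2}}2\le1 .$$

The last inequality is strict off $Y_k$.

*Condition (C1) elsewhere.* Fix a compact neighbourhood $B$ of $Y$. Any $M_i$ that meets the compact set $B\setminus O_k$ has $c_i\le c-1$. By (3), there is $\delta>0$, independent of $L$, such that $h+\sum_{c_i<c}q_i\ge\delta|\cdot|^2$ on this set. Once $s\ge1$, it follows that $Q\ge\delta s^{2/(c-1)}|\cdot|^2$ there. So $|\alpha_a|\le\delta^{-1/2}s^{-1/(c-1)}$, and (4) gives

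$$|\varphi_j(\xi)|\le\delta^{-c/2}\,|\phi_j|\;s^{-1/(c-1)}.$$

This tends to zero uniformly on $B\setminus O_k$ as $L\to\infty$. Hence one large $L$ gives (C1) on $B$ for all $k$.

If $X$ is compact, take $B=X$. Otherwise, multiply $g$ by a smooth function that is at least $1$, equals $1$ on $Y$, and is large enough outside $B$ to give (C1) there. This preserves (C2), and preserves (C1) on $B$. Lemma 1 now proves (a). ∎

## 5. Conformal classes: proof of (b)

Take $g_0$ in the prescribed class. Since the $M_j$ are disjoint, we may define $r_j$ in a thin tube about $M_j$ by

$$\exp(v)\mapsto\exp\big((1-\chi(|v|))v\big),$$

and by the identity elsewhere. Here $v$ is $g_0$-normal to $M_j$, and $\chi$ is a cutoff with small support that equals $1$ near $0$. These maps have the properties in Lemma 2.

Let $\phi_j$ be the forms given by Proposition 4. The kernel of $\phi_j$ is now normal to $M_j$. So $\phi_j$ takes the value $|\phi_j|$ on the oriented $g_0$-unit tangent planes of $M_j$.

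Put $\varphi_j=\phi_j/L$, and define continuous functions

$$f_k=\Big(\sum_{j\in J_k}|\varphi_j|\Big)^{1/k},\qquad f=\max_k f_k .$$

By (i) and (iv), each $M_i$ has a compact neighbourhood on which $\phi_i$ is nowhere zero and every other $\phi_j$ with $k_j\ge k_i$ vanishes. On this neighbourhood,

$$f_k=0\ \ (k>k_i),\qquad f_{k_i}=(|\phi_i|/L)^{1/k_i},\qquad f_k=O(L^{-1/k})\ \ (k<k_i).$$

Fix $L$ so large that, for every $i$, the function $f_{k_i}$ is strictly the largest there. Then $f$ is smooth and positive near $Y$. By a partition of unity, choose a smooth $F$ with $F=f$ on $Y$ and $F>f$ off $Y$. Put $g=F^2g_0$.

For a $g$-unit simple $k$-vector $\xi$,

$$\sum_{j\in J_k}|\varphi_j(\xi)|\le(f_k/F)^k\le1,$$

and the last inequality is strict off $Y_k$. On $M_j$ we have $F^{k_j}=|\varphi_j|$, which gives (C2). Lemma 1 proves (b). ∎

**Remark.** Part (a) cannot be extended to codimension one. A mass-minimizing integral hypersurface is smooth outside a set of codimension at least seven in it [F2]. So the sum of two hypersurfaces that cross transversally is not minimizing for any metric.
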